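\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage, hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mo}{{-1}}

\title{On the spectral gap of nilpotent covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a finite nilpotent group of class $c$ acting on a finite weighted graph $\Gamma$, for instance, on a Cayley graph of a group containing $N$. Let $p$ be the least prime dividing $|N|$. We show that the spectral gap of $\Gamma$ is at least $c^{-57}p^{-2(c-1)/(p-1)}$ times the spectral gap of the quotient of $\Gamma$ by $[N,N]$. The exponential rate is optimal for every $p$, and the loss is polynomial in $c$ as soon as $p\geq c$. The same bound holds for the two-sided spectral gap.
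\end{abstract}

\maketitle

\section{Introduction}

A classical theorem states that a subset of a nilpotent group $N$ generates $N$ as soon as it generates $N/[N,N]$. Consequently, a graph $\Gamma$ on which $N$ acts is connected as soon as the quotient $[N,N]\backslash\Gamma$ is connected. Connectivity is measured by the \emph{spectral gap} $\gap(\Gamma)=1-\mu_2$, where $\mu_2$ is the second largest eigenvalue of the normalized adjacency operator. Every group $H$ of automorphisms of $\Gamma$ satisfies
$$\gap(\Gamma)\leq \gap(H\backslash\Gamma),$$
and one would like to know when, and at what cost, this inequality can be reversed.

The first case is that of the bipartite double cover of a graph. Its spectral gap is $\min\{1-\mu_2,1+\mu\}$, where $\mu$ is the smallest eigenvalue of the graph. Breuillard, Green, Guralnick and Tao \cite[Appendix E]{BGGT} proved that this cover of a non-bipartite Cayley expander is again an expander. Quantitative forms were found by Biswas \cite{Biswas}, by Moorman, Ralli and Tetali \cite{MRT}, and by Li and Liu \cite{LiLiu}. Saha \cite{Saha} obtained the linear comparison $1+\mu\geq(1-\mu_2)/(50000d)$ for non-bipartite vertex-transitive graphs of degree $d$. Ding, Hu, Liu and Zhou \cite{DHLZ} sharpened it to
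$$1+\mu\geq\min\left\{\frac2d,\frac{1-\mu_2}4\right\}.$$

For covers with several layers, there are qualitative results in the theory of property (T). They include Serre's theorem on central extensions (see \cite[\S1.7]{BHV}) and its extension to nilpotent normal subgroups by Chatterji, Morris and Shah \cite{CMS}. Ershov, Jaikin-Zapirain and Kassabov \cite{EJK} proved a quantitative result for a nilpotent group of class $c$ generated by $k$ subgroups: the average of the projections onto the vectors fixed by these subgroups has spectral gap at least $1/(4^{c-1}k)$. Recently, Hermon, Huang and Salez \cite{HHS} showed that a random walk on a large nilpotent group has the same spectral gap as its projection to the abelianization, provided that the degree is small enough. Without this proviso, their bound involves the degree and the factor $64^c$, and they conjectured a bound for the ratio of the two gaps in terms of $c$.

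The usual argument removes one central layer at a time, by multiplying an almost invariant vector by its complex conjugate. As in Weyl differencing, each layer costs a constant factor, so the total loss is exponential in $c$. The dihedral $2$-groups show that a loss of order $4^c$ does occur.

Our purpose is to determine the true size of the loss up to a polynomial factor. It turns out that exponential loss is caused only by small primes. Graphs are finite, undirected and weighted, and they may have loops. An action on a graph is required to preserve the weights, but it need not be free or transitive. Put
$$R(c,p):=c^{57}\,p^{2(c-1)/(p-1)}.$$

\begin{theorem}
\label{Thm:MainIntro}
Let $N$ be a finite nilpotent group of class $c\geq1$, and let $p$ be the least prime dividing $|N|$. If $N$ acts on a graph $\Gamma$ with at least two vertices, then
$$\gap(\Gamma)\geq\frac{\gap([N,N]\backslash\Gamma)}{R(c,p)}.$$
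In particular, if $p\geq c$, then $\gap(\Gamma)\geq c^{-59}\,\gap([N,N]\backslash\Gamma)$.
\end{theorem}

\begin{theorem}
\label{Thm:Sharp}
Let $p$ be a prime and let $c$ be a positive multiple of $p-1$. There is a $p$-group $N$ of class $c$ and a connected weighted Cayley graph $\Gamma$ of $N$ such that
$$\frac{\gap([N,N]\backslash\Gamma)}{\gap(\Gamma)}\geq\frac{p^{2c/(p-1)}}{7p}.$$
\end{theorem}

Thus the worst loss grows by the factor $p^{2/(p-1)}$ per layer. This factor equals $4,3,\sqrt5,\ldots$ for $p=2,3,5,\ldots$, and it tends to $1$. The case $c=p-1$ of \cref{Thm:Sharp} shows that a power of $c$ is needed even when $p>c$. We have not tried to optimize the exponent $57$.

For a symmetric probability measure $\omega$ on a finite group $G$, let $\Cay(G,\omega)$ be the corresponding weighted Cayley graph. The following is an analogue, for expansion, of Hall's criterion \cite{Hall} that $G$ is nilpotent whenever $N$ and $G/[N,N]$ are.

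\begin{corollary}
\label{Cor:Cayley}
Let $N,c,p$ be as in \cref{Thm:MainIntro}.
\begin{enumerate}
\item If $N$ is a normal subgroup of a finite group $G$, and $\overline\omega$ is the image of $\omega$ in $G/[N,N]$, then
$$\gap(\Cay(G,\omega))\geq\frac{\gap(\Cay(G/[N,N],\overline\omega))}{R(c,p)}.$$
\item Suppose $N$ is generated by subgroups $H_1,\ldots,H_k$. In a unitary representation of $N$ without nonzero invariant vectors, let $\Pi_i$ be the orthogonal projection onto the vectors fixed by $H_i$. Then
$$\Bigl\|\frac1k\sum_{i=1}^k\Pi_i\Bigr\|\leq1-\frac1{kR(c,p)}.$$
\end{enumerate}
\end{corollary}

For example, let $G$ be a finite subgroup of $\mathrm{GL}_n$ over a field of characteristic $p\geq n$, and let $N$ be a unipotent normal subgroup. Passing to $G/[N,N]$ then changes the spectral gap of every Cayley graph of $G$ by a factor of at most $n^{59}$. Two-sided expansion is inherited as well, even without reversibility.

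\begin{corollary}
\label{Cor:TwoSided}
Let $N,c,p$ be as in \cref{Thm:MainIntro}. Let $P$ be a Markov kernel on a finite set with at least two elements, with a positive stationary measure. Suppose $N$ acts on this set and preserves the kernel and the measure. Let $\overline P$ be the induced kernel on the orbits of $[N,N]$. Then the second largest singular values satisfy
$$1-s_2(P)\geq\frac{1-s_2(\overline P)}{R(c,p)}.$$
For a graph, the left-hand side is $\min\{1-\mu_2,1+\mu\}$.
\end{corollary}

None of these bounds involves the degree, the weights or the size of the graph. The case $G=N$ of \cref{Cor:Cayley}(1) bounds the ratio considered in \cite{HHS} in terms of $c$ alone. For finite groups of odd order, \cref{Cor:Cayley}(2) lowers the exponential rate of \cite{EJK}, and for $p\geq c$, it replaces $4^{c-1}$ by a polynomial. For $p=2$, or for small $c$, the bound of \cite{EJK} is the better one in its setting.

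\section{Notations}

\begin{condition}
\label{Cond:Graph}
\quad
\begin{enumerate}
\item The graph $\Gamma$ has a finite vertex set $V$ and weights $a_{uv}=a_{vu}\geq0$ with $\sum_{u,v}a_{uv}=1$. The numbers $\nu(u):=\sum_va_{uv}$ are positive.
\item A finite group $N$ acts on $V$, and $a_{gu,gv}=a_{uv}$ for all $g\in N$ and $u,v\in V$.
\end{enumerate}
\end{condition}

We assume \cref{Cond:Graph} throughout. The graph $\Cay(G,\omega)$ has weights $a_{uv}=\omega(u^\mo v)/|G|$, and subgroups of $G$ act on it by left multiplication.

Inner products, norms, means and variances of functions $F:V\to\bbC$ are taken with respect to the probability measure $\nu$. The normalized adjacency operator is $TF(u)=\nu(u)^\mo\sum_va_{uv}F(v)$, and the \emph{energy} of $F$ is
$$\calE(F):=\langle F-TF,F\rangle=\frac12\sum_{u,v}a_{uv}|F(u)-F(v)|^2.$$
The formula $(g\cdot F)(v)=F(g^\mo v)$ defines a unitary action of $N$ which commutes with $T$.

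Let $B$ be a subgroup of $N$. The vertices of $B\backslash\Gamma$ are the orbits of $B$, and the weight between two orbits is the sum of the weights between their elements. Write $\gamma(B):=\gap(B\backslash\Gamma)$. This is the minimum of $\calE(F)/\Var(F)$ over the non-constant $B$-invariant functions $F$. The minimum of the empty set is understood to be $\infty$. If $\gamma(B)>0$, then
\begin{equation}
\label{Eqn:Poincare}
\Var(F)\leq\calE(F)/\gamma(B)\quad\text{for every $B$-invariant function }F.
\end{equation}

A \emph{character} of $B$ will mean a homomorphism $B\to\bbR/\bbZ$. The characters form an abelian group $\widehat B$, written additively. Put $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. We say that $F$ has \emph{type} $\xi\in\widehat B$ if $b\cdot F=\ee(\xi(b))F$ for all $b\in B$, and we define
$$\lambda(\xi):=\min\{\calE(F)\,:\,F\text{ has type }\xi,\ \|F\|=1\}.$$
Multiplying two functions adds their types, and complex conjugation negates the type. If a subgroup $H$ of $N$ normalizes $B$, then $(g\xi)(b):=\xi(g^\mo bg)$ makes $\widehat B$ a module over the group ring $\bbZ[H]$. If $F$ has type $\xi$, then $g\cdot F$ has type $g\xi$. For $f=\sum_gf_gg\in\bbZ[H]$, put $\|f\|_1=\sum_g|f_g|$. This norm is submultiplicative.

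\begin{condition}
\label{Cond:Nilpotent}
The group $N$ is nilpotent of class $c\geq1$, and $p$ is the least prime dividing $|N|$.
\end{condition}

Let $N_1=N$ and $N_{i+1}=[N_i,N]$, so that $[N_i,N_j]\subseteq N_{i+j}$. Define
$$\gamma_i:=\gamma(N_{i+1}),\qquad\vartheta:=p^{1/(p-1)}.$$
We will use the fact that $x\mapsto x^{1/(x-1)}$ is decreasing on $(1,\infty)$.

\begin{theorem}
\label{Thm:Gen}
Suppose \cref{Cond:Graph} and \cref{Cond:Nilpotent} hold. For every $2\leq j\leq c$, there is an integer $1\leq i\leq j/2$ such that
$$i^{57}\vartheta^{2i}\gamma_i\leq j^{57}\vartheta^{2j}\gamma_j.$$
\end{theorem}

\begin{proof}[Proof of \cref{Thm:MainIntro}]
Start from $j=c$ and apply \cref{Thm:Gen} repeatedly, until the index $1$ is reached. This gives $\gamma_1\leq c^{57}\vartheta^{2(c-1)}\gamma_c$, which is the first bound. If $p\geq c\geq2$, then $\vartheta^{c-1}\leq c$, and the second bound follows. It is trivial for $c=1$.
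\end{proof}

\begin{proof}[Proof of \cref{Cor:Cayley}]
Part (1) follows since the quotient of $\Cay(G,\omega)$ by $[N,N]$ is $\Cay(G/[N,N],\overline\omega)$. For part (2), take $G=N$, and let $\omega$ be the average of the uniform measures on the $H_i$. A nonzero character of $N$ is nonzero on some $H_i$, so $\Cay(N/[N,N],\overline\omega)$ has spectral gap at least $1/k$. The measure $\omega$ acts as the positive operator $\frac1k\sum_i\Pi_i$, and every non-trivial irreducible representation occurs in the functions of mean zero on $N$. Now apply part (1).
\end{proof}

\begin{proof}[Proof of \cref{Cor:TwoSided}]
Let $X$ be the state space and $\tau$ the stationary measure. Form a bipartite graph on $X\times\{0,1\}$ by joining $(x,0)$ and $(y,1)$ with weight $\tau(x)P(x,y)/2$. Its eigenvalues are the singular values of $P$ and their negatives, so its spectral gap is $1-s_2(P)$. Its quotient by $[N,N]$ is obtained from $\overline P$ in the same way. The group $[N,N]$ has at least two orbits on $X$, since otherwise a point stabilizer would surject onto $N/[N,N]$ and hence equal $N$. So the quotient has spectral gap $1-s_2(\overline P)$, and \cref{Thm:MainIntro} applies.
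\end{proof}

\cref{Thm:Sharp} is proved in \cref{Sec:Sharp}. The proof of \cref{Thm:Gen} runs as follows. A function of type $\xi\in\widehat B$ whose energy is much less than $\gamma(B)$ has almost constant modulus (\cref{Lemma:Modulus}). This is the observation used in \cite{LiLiu,Saha} for eigenvalues near $-1$. We may therefore multiply many translates of the function and of its conjugate at once. In \cref{Prop:Fixed}, we choose the translates along a polynomial curve, so that the type of the product is nonzero and is fixed by a given larger subgroup $H$. Here Weyl differencing is replaced by a system of equations in power sums, as in the Prouhet--Tarry--Escott problem and in Vinogradov's method. \cref{Prop:Dichotomy} then extends this type to a character of $H$. It plays the role of the construction of an index two subgroup by Fre\u{\i}man's argument in \cite{BGGT,Saha}. Finally, in \cref{Sec:Climb}, we move up the lower central series through the indices close to $j/2,j/4,j/16,j/256,\ldots$. If \cref{Thm:Gen} fails, the accumulated energy stays below the spectral gap needed at each stage, and we arrive at a character of $N$ which does not vanish on $[N,N]$.

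\section{A lower bound on the loss}
\label{Sec:Sharp}

\begin{proof}[Proof of \cref{Thm:Sharp}]
Write $c=k(p-1)$. Let $A$ be the group of vectors $x=(x_0,\ldots,x_{p-1})\in(\bbZ/p^k\bbZ)^p$ whose coordinates sum to zero, let $\rho$ be the cyclic shift, and put $N=A\rtimes\langle\rho\rangle$. As a module over $\bbZ[\rho]$, the group $A$ is generated by $y=(1,-1,0,\ldots,0)$. It is isomorphic to $\bbZ[\zeta]/(p^k)$, with $\rho$ acting as a primitive $p$-th root of unity $\zeta$. We have $N_{i+1}=(1-\zeta)^iA$ for $i\geq1$, and $p$ is a unit multiple of $(1-\zeta)^{p-1}$. Hence $N$ has class $c$, and $N/[N,N]\simeq(\bbZ/p\bbZ)^2$ has the images of $y$ and $\rho$ as a basis.

Let $t,t'$ be independent and uniform in $\{0,\ldots,p-1\}$. Let $\omega$ be the average of the laws of $\rho^t$ and of $(t-t')y$, and let $\Gamma=\Cay(N,\omega)$. This graph is connected. The image of $\omega$ in $(\bbZ/p\bbZ)^2$ is the average of the uniform measures on the two factors, so $\gap([N,N]\backslash\Gamma)=\frac12$.

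The function $F(x\rho^s)=\ee(x_0/p^k)$ has mean zero and norm one. Right multiplication by a power of $\rho$ does not change $x$. Right multiplication by $(t-t')y$ changes $x_0$ by $\pm(t-t')$ for two of the $p$ values of $s$, and leaves it unchanged for the others. The mean of $(t-t')^2$ is $(p^2-1)/6$. Therefore,
$$\gap(\Gamma)\leq\calE(F)\leq\frac12\cdot\frac12\cdot\frac2p\cdot\frac{4\pi^2}{p^{2k}}\cdot\frac{p^2}6=\frac{\pi^2}3p^{1-2k}.$$
The result follows since $2\pi^2/3<7$.
\end{proof}

\section{Preparatory lemmas}

\subsection{Controlling moduli and energies}

\begin{lemma}[Almost constant modulus]
\label{Lemma:Modulus}
Let $B$ be a subgroup of $N$ with $\gamma(B)>0$, and let $\xi\in\widehat B$ satisfy $\lambda(\xi)<\infty$. Put $\varkappa=\lambda(\xi)/\gamma(B)$. There is a function $U$ of type $\xi$ such that
$$|U|\leq1,\qquad\calE(U)\leq\lambda(\xi),\qquad\|1-|U|\|\leq\sqrt{2\varkappa}.$$
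\end{lemma}

\begin{proof}
Choose $F$ of type $\xi$ with $\|F\|=1$ and $\calE(F)=\lambda(\xi)$. The function $|F|$ is $B$-invariant and $\calE(|F|)\leq\calE(F)$. By \eqref{Eqn:Poincare}, its mean $\alpha\in[0,1]$ satisfies $\alpha\geq\alpha^2\geq1-\varkappa$. Thus
$$\|1-|F|\|^2=2-2\alpha\leq2\varkappa.$$
Take $U=F/\max\{1,|F|\}$. It has type $\xi$, and $0\leq1-|U|\leq\bigl|1-|F|\bigr|$. The nearest point projection of $\bbC$ onto the unit disc does not increase distances, so $\calE(U)\leq\calE(F)$.
\end{proof}

\begin{lemma}[Products]
\label{Lemma:Products}
If $U_1,\ldots,U_n$ take values in the closed unit disc and $W=U_1\cdots U_n$, then
$$\calE(W)^{1/2}\leq\sum_{i=1}^n\calE(U_i)^{1/2},\qquad\|1-|W|\|\leq\sum_{i=1}^n\|1-|U_i|\|.$$
\end{lemma}

\begin{proof}
For $z_i,w_i$ in the unit disc, telescoping gives $|\prod_iz_i-\prod_iw_i|\leq\sum_i|z_i-w_i|$. Apply this with $z_i=U_i(u)$, $w_i=U_i(v)$, and with $z_i=1$, $w_i=|U_i(v)|$. Then use the triangle inequality for the two weighted $\ell^2$-norms.
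\end{proof}

\begin{lemma}[An almost invariant line]
\label{Lemma:Line}
Let $H$ be a subgroup of $N$. Suppose $\|W\|\leq1$, and $|\langle g\cdot W,W\rangle|^2>\frac12$ for all $g\in H$. Then for some $\chi\in\widehat H$, the orthogonal projection $W'$ of $W$ onto the functions of type $\chi$ satisfies $\|W'\|^2>\frac12$.
\end{lemma}

\begin{proof}
The operator
$$QF=\frac1{|H|}\sum_{g\in H}\langle F,g\cdot W\rangle\,g\cdot W$$
is positive, commutes with $H$, and has trace $\|W\|^2\leq1$. Since $\langle QW,W\rangle>\frac12$, its largest eigenvalue exceeds $\frac12$, and is therefore simple. The corresponding eigenline is stable under $H$, so it is spanned by a unit vector $Z$ of some type $\chi\in\widehat H$. We have $|\langle Z,g\cdot W\rangle|=|\langle Z,W\rangle|$ for all $g\in H$. Hence
$$\|W'\|^2\geq|\langle Z,W\rangle|^2=\langle QZ,Z\rangle>\tfrac12.\qedhere$$
\end{proof}

\subsection{Prescribing power sums}

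We use Weil's bound \cite{Weil}: if $q$ is a prime and $\phi\in\bbF_q[x]$ has degree $n$ with $1\leq n<q$, then $|\sum_{x\in\bbF_q}\ee(\phi(x)/q)|\leq(n-1)\sqrt q$.

\begin{lemma}
\label{Lemma:PowerSums}
Let $q$ be a prime and let $1\leq r\leq q-1$. There is a function $\sigma:\{0,\ldots,q-1\}\to\bbZ$ such that
$$\sum_t\sigma(t)t^n\equiv0\pmod q\quad\text{for }0\leq n<r,\qquad\sum_t\sigma(t)t^r\not\equiv0\pmod q,$$
and $\sum_t|\sigma(t)|\leq(r+1)^5$. If $r=q-1$, one can achieve $\sum_t|\sigma(t)|=q$.
\end{lemma}

\begin{proof}
If $r=q-1$, take $\sigma=1$.

If $q\leq r^4$, let $\sigma(t)$ be the least non-negative residue of $(-1)^{r-t}\binom rt$ modulo $q$. The power sums of exponent less than $r$ are then $0$ modulo $q$, and the one of exponent $r$ is $r!$ modulo $q$. Moreover, $\sum_t|\sigma(t)|\leq(r+1)q\leq(r+1)^5$.

Suppose $q>r^4$. Consider the system
$$\sum_{i=1}^{2r}(x_i^n-y_i^n)=0\quad(1\leq n<r),\qquad\sum_{i=1}^{2r}(x_i^r-y_i^r)=1$$
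over $\bbF_q$. By orthogonality of additive characters, the number of its solutions is
$$q^{-r}\sum_{\alpha\in\bbF_q^r}\ee(-\alpha_r/q)\Bigl|\sum_{x\in\bbF_q}\ee\bigl((\alpha_1x+\cdots+\alpha_rx^r)/q\bigr)\Bigr|^{4r}.$$
Separating $\alpha=0$ and using Weil's bound, we find that this number is at least
$$q^{3r}-(r\sqrt q)^{4r}=q^{2r}(q^r-r^{4r})>0.$$
Fix a solution, and put $\sigma(t)=|\{i:x_i=t\}|-|\{i:y_i=t\}|$. The congruences hold, and $\sum_t|\sigma(t)|\leq4r\leq(r+1)^5$.
\end{proof}

\section{Short sums of translates yield a fixed vector}

In this section, $H$ is a finite group and $M$ is a $\bbZ[H]$-module. Let $I$ be the augmentation ideal of $\bbZ[H]$. It is spanned over $\bbZ$ by the elements $g-1$ with $g\in H$. If $\eta\in M$ is nonzero and is killed by a power of $I$, its \emph{level} is the largest $\ell\geq0$ such that $I^\ell\eta\neq0$. The vectors of level zero are the nonzero vectors fixed by $H$. If $\eta$ has level $\ell$, then a nonzero element of $I^r\eta$ has level at most $\ell-r$.

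\begin{lemma}[Lowering the level]
\label{Lemma:Lowering}
Let $q$ be a prime, and let $\eta\in M$ have level $\ell$ and satisfy $q\eta=0$. Let $1\leq r\leq\min\{\ell,q-1\}$. There is $f\in\bbZ[H]$ such that
$$0\neq f\eta\in I^r\eta,\qquad\|f\|_1\leq(r+1)^5.$$
If $r=q-1$, one can achieve $\|f\|_1\leq q$.
\end{lemma}

\begin{proof}
Since $I^\ell\eta\neq0$, there are $g_1,\ldots,g_r\in H$ such that the elements $X_i=g_i-1$ satisfy
\begin{equation}
\label{Eqn:NonZero}
I^{\ell-r}X_1\cdots X_r\eta\neq0.
\end{equation}
Let $\sigma$ be as in \cref{Lemma:PowerSums}. For $J\subseteq\{1,\ldots,r\}$, define
$$f_J=\sum_{t=0}^{q-1}\sigma(t)\prod_{i\in J}g_i^t,$$
where the product is taken in increasing order of $i$. Each $f_J$ obeys the required bound on the norm. Expanding $g_i^t=(1+X_i)^t$ gives
$$f_J=\sum_{\mathbf n}C_{\mathbf n}X_1^{n_1}\cdots X_r^{n_r},\qquad C_{\mathbf n}=\sum_t\sigma(t)\prod_{i=1}^r\binom t{n_i}.$$
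Here $\mathbf n=(n_1,\ldots,n_r)$ runs over the tuples in $\{0,\ldots,q-1\}^r$ supported on $J$. The product $\prod_i\binom t{n_i}$ is a polynomial in $t$ of degree $\sum_in_i$, and the denominators of its coefficients are prime to $q$. So $q$ divides $C_{\mathbf n}$ whenever $\sum_in_i<r$. As $q\eta=0$, we obtain $f_J\eta\in I^r\eta$ for every $J$.

In the alternating sum over $J$, only the tuples with all $n_i\geq1$ survive. Thus
$$\sum_J(-1)^{r-|J|}f_J\in\Bigl(\sum_t\sigma(t)t^r\Bigr)X_1\cdots X_r+I^{r+1}.$$
Apply this element to $\eta$ and multiply by $I^{\ell-r}$. The contribution of $I^{r+1}$ vanishes, and the integer $\sum_t\sigma(t)t^r$ is prime to $q$. By \eqref{Eqn:NonZero}, the result is nonzero. Hence $f_J\eta\neq0$ for some $J$.
\end{proof}

\begin{proposition}[A short route to a fixed vector]
\label{Prop:Fixed}
Suppose every prime divisor of $|H|$ is at least $p$. Let $\xi\in M$ be nonzero and killed by a power of $I$. There exist an integer $m\geq0$ and $f\in\bbZ[H]$ such that $f\xi$ is a nonzero element of $I^m\xi$ fixed by $H$, and
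$$\|f\|_1\leq(m+1)^6\vartheta^m.$$
\end{proposition}

\begin{proof}
If $\xi$ is fixed by $H$, take $m=0$ and $f=1$. Otherwise, choose $g\in H$ moving $\xi$. Let $n>1$ be the length of the orbit of $\xi$ under $\langle g\rangle$, let $q$ be a prime divisor of $n$, and put $h=g^{n/q}$. Then $q\geq p$, and the vector $\eta_0=(h-1)\xi$ is nonzero and is killed by $1+h+\cdots+h^{q-1}$.

In the ring $\bbZ[x]/(1+x+\cdots+x^{q-1})$, we have $q=\prod_{t=1}^{q-1}(1-x^t)$. It follows that
$$q^a\eta_0\in I^{a(q-1)}\eta_0\quad\text{for all }a\geq0.$$
In particular, $q^a\eta_0=0$ for large $a$. Take the largest $a$ for which $\eta=q^a\eta_0$ is nonzero. Then
$$\eta=q^a(h-1)\xi\in I^{1+a(q-1)}\xi,\qquad q\eta=0.$$

Starting from $\eta$, apply \cref{Lemma:Lowering} with $r=q-1$ as long as the current vector has level at least $q-1$. Each new vector is nonzero, is killed by $q$, and has smaller level. So the process stops after some number $b$ of steps, at a vector of level $\ell<q-1$. If $\ell\geq1$, apply \cref{Lemma:Lowering} once more with $r=\ell$. In either case, we end with a vector of level zero. It has the form $f\xi$ and lies in $I^m\xi$, where
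$$m=1+(a+b)(q-1)+\ell,\qquad\|f\|_1\leq2q^{a+b}(\ell+1)^5.$$
Finally, $2(\ell+1)^5\leq(m+1)^6$ and $q^{a+b}\leq q^{m/(q-1)}\leq\vartheta^m$.
\end{proof}

\section{Dichotomy yields an extension of a character}

\begin{proposition}[Dichotomy]
\label{Prop:Dichotomy}
Let $H$ be a subgroup of $N$, and let $B$ be a normal subgroup of $H$. Let $\xi\in\widehat B$, $f\in\bbZ[H]$ and $K\geq1$. Suppose $\|f\|_1\leq K$ and $f\xi$ is fixed by $H$. Then at least one of the following holds.
\begin{enumerate}
\item $\gamma(B)\leq144K^2\lambda(\xi)$.
\item The character $f\xi$ is the restriction of a character $\chi\in\widehat H$ with $\lambda(\chi)\leq2K^2\lambda(\xi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (1) fails. Then $\gamma(B)>0$ and $\lambda(\xi)<\infty$. Let $\varkappa$ and $U$ be as in \cref{Lemma:Modulus}, and put $\varepsilon=K\sqrt\varkappa$, so that $\varepsilon<\frac1{12}$. Write $f=\sum_gf_gg$, and define
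$$W=\prod_{f_g>0}(g\cdot U)^{f_g}\prod_{f_g<0}(\overline{g\cdot U})^{-f_g}.$$
The function $W$ has type $f\xi$, and $|W|\leq1$. By \cref{Lemma:Products}, we have $\calE(W)\leq K^2\lambda(\xi)$.

Let $g\in H$. Since $g$ fixes $f\xi$, the function $W_g=(g\cdot W)\overline W$ is $B$-invariant. It is a product of at most $2K$ translates of $U$ and $\overline U$. \cref{Lemma:Products} and \eqref{Eqn:Poincare} give
$$\Var(W_g)\leq4K^2\varkappa=4\varepsilon^2,\qquad\|W_g\|\geq1-2K\sqrt{2\varkappa}=1-2\sqrt2\,\varepsilon.$$
The mean of $W_g$ is $\langle g\cdot W,W\rangle$. Consequently,
$$|\langle g\cdot W,W\rangle|^2=\|W_g\|^2-\Var(W_g)\geq\Bigl(1-\frac{\sqrt2}6\Bigr)^2-\frac1{36}>\frac12.$$

Let $\chi$ and $W'$ be provided by \cref{Lemma:Line}. Functions having different types for $B$ are orthogonal, while $\langle W,W'\rangle\neq0$. Hence $\chi$ restricts to $f\xi$. The space of functions of type $\chi$ is stable under the self-adjoint operator $T$, so $\calE(W)=\calE(W')+\calE(W-W')$. We conclude that
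$$\lambda(\chi)\leq\frac{\calE(W')}{\|W'\|^2}\leq2\calE(W)\leq2K^2\lambda(\xi).\qedhere$$
\end{proof}

\section{Repeated extension yields spectral gap}
\label{Sec:Climb}

From now on, \cref{Cond:Nilpotent} is in force. Let $B=N_{i+1}$ with $i\geq0$. The \emph{depth} of a nonzero character $\xi\in\widehat B$ is the largest integer $\delta(\xi)\geq i+1$ such that $\xi$ does not vanish identically on $N_{\delta(\xi)}$. Extending $\xi$ to a larger term of the lower central series does not change its depth.

\begin{lemma}
\label{Lemma:Depth}
Let $B=N_{i+1}$, let $s\geq1$, and let $I$ be the augmentation ideal of $\bbZ[N_s]$. If $\xi\in\widehat B$ and $\eta$ is a nonzero element of $I^m\xi$, then
$$\delta(\eta)+ms\leq\delta(\xi).$$
In particular, $\widehat B$ is killed by a power of $I$.
\end{lemma}

\begin{proof}
For $\psi\in\widehat B$, $g\in N_s$ and $b\in B$, we have $((g-1)\psi)(b)=\psi(b^\mo g^\mo bg)$. So if $(g-1)\psi$ does not vanish on $N_n$, where $n\geq i+1$, then $\psi$ does not vanish on $N_{n+s}$. The character $\eta$ is an integral combination of characters of the form $(g_1-1)\cdots(g_m-1)\xi$ with $g_1,\ldots,g_m\in N_s$, and one of these does not vanish on $N_{\delta(\eta)}$. Applying the preceding observation $m$ times shows that $\xi$ does not vanish on $N_{\delta(\eta)+ms}$.
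\end{proof}

\begin{proof}[Proof of \cref{Thm:Gen}]
Suppose, to the contrary, that
\begin{equation}
\label{Eqn:Contrary}
\gamma_i>(j/i)^{57}\vartheta^{2(j-i)}\gamma_j\quad\text{for all }1\leq i\leq j/2.
\end{equation}
In particular, $\gamma_j$ is finite. For $k\geq0$, put
$$r_k=2^{2^k},\qquad i_k=\lfloor j/r_k\rfloor,\qquad B_k=N_{i_k+1}.$$
Then $r_{k+1}=r_k^2$ and $B_k\subseteq B_{k+1}$. We claim that for every $k\geq0$, there is a nonzero $\xi_k\in\widehat{B_k}$ whose depth $\delta_k$ satisfies
\begin{equation}
\label{Eqn:Induction}
2\leq\delta_k\leq j,\qquad\lambda(\xi_k)\leq r_k^{25}\vartheta^{2(j-\delta_k)}\gamma_j.
\end{equation}
Every character of $N$ vanishes on $N_2$, so the existence of $\xi_k$ forces $i_k\geq1$. Since $i_k=0$ for large $k$, the claim gives the desired contradiction.

First, let $k=0$. Consider the space of $N_{j+1}$-invariant functions $F$ of mean zero satisfying $F-TF=\gamma_jF$. It is nonzero and stable under $N$. Since $2(i_0+1)\geq j+1$, we have $[B_0,B_0]\subseteq N_{j+1}$, and so $B_0$ acts on this space by commuting unitary operators. A common eigenvector has some type $\xi_0\in\widehat{B_0}$. The character $\xi_0$ vanishes on $N_{j+1}$, and $\lambda(\xi_0)\leq\gamma_j$. If $\xi_0$ were zero, the eigenvector would be $B_0$-invariant, giving $\gamma_{i_0}\leq\gamma_j$, which is excluded by \eqref{Eqn:Contrary}. Thus $\xi_0\neq0$ and $2\leq i_0+1\leq\delta_0\leq j$. This proves \eqref{Eqn:Induction} for $k=0$.

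Now suppose $\xi_k$ has been found. As noted above, $1\leq i_k\leq j/2$. Put $H=B_{k+1}=N_s$, where $s=i_{k+1}+1>j/r_k^2$. By \cref{Lemma:Depth}, we may apply \cref{Prop:Fixed} to the element $\xi_k$ of the $\bbZ[H]$-module $\widehat{B_k}$. Let $m$ and $f$ be obtained in this way, and let $\delta$ be the depth of $f\xi_k$. By \cref{Lemma:Depth},
$$i_k+1\leq\delta,\qquad\delta+ms\leq\delta_k\leq j.$$
Hence $m\leq\delta_k-\delta$. Also $m<j/s<r_k^2$, so that $m+1\leq r_k^2$. It follows that
$$\|f\|_1\leq(m+1)^6\vartheta^m\leq K:=r_k^{12}\vartheta^{\delta_k-\delta}.$$
Together with \eqref{Eqn:Induction}, this yields
$$K^2\lambda(\xi_k)\leq r_k^{49}\vartheta^{2(j-\delta)}\gamma_j.$$
Using $144\leq r_k^8$, $r_k\leq j/i_k$, $\delta>i_k$ and \eqref{Eqn:Contrary}, we obtain
$$144K^2\lambda(\xi_k)\leq(j/i_k)^{57}\vartheta^{2(j-i_k)}\gamma_j<\gamma_{i_k}=\gamma(B_k).$$
So the first alternative of \cref{Prop:Dichotomy} fails, and $f\xi_k$ extends to a character $\xi_{k+1}$ of $B_{k+1}$ with
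$$\lambda(\xi_{k+1})\leq2r_k^{49}\vartheta^{2(j-\delta)}\gamma_j\leq r_{k+1}^{25}\vartheta^{2(j-\delta)}\gamma_j.$$
The depth of $\xi_{k+1}$ is $\delta$, which lies between $2$ and $j$. This proves \eqref{Eqn:Induction} for $k+1$ and completes the proof.
\end{proof}

\end{document}
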